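\documentclass[11pt]{article}

\usepackage{amsmath,latexsym}
\usepackage{amsfonts,amssymb}

\newcommand{\qed}{{\large $\Box$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cM{{\mathcal{M}}}
\def\cT{{\mathcal{T}}}
\def\reals{{\mathbb{R}}}
\def\integ{{\mathbb{Z}}}
\def\Aut{{\rm Aut}\,}
\def\tsh{{\textstyle{\frac{1}{2}}}}
\def\tsqu{{\textstyle{\frac{1}{4}}}}
\def\proof{\noindent{\rm\bf Proof:\quad}}

\title{\bf A duplication formula for the virtual Euler characteristics
of the moduli spaces of real and complex algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}\label{intr}

We give a short proof of the theorem of Goulden, Harer and Jackson~\cite{GHJ}
that the moduli space of real curves of genus $g$, with no real points and
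with $s$ marked conjugate pairs, has virtual Euler characteristic
$(-2)^{s-1}(1-2^{g-1})(g+s-2)!\,B_g/g!$. Here $B_g$ is a Bernoulli number, and
the sign convention is explained in Section~\ref{SSmain}.

The proof uses no integral, no asymptotic expansion and no formula for a
number of maps. It rests on the two ways of attaching a band to a surface.
If each boundary circle has weight $x$, then summing over these two ways
multiplies the weight of the surface by $2/x$ or by $x+1$. The factors agree
when $x=1$ and when $x=-2$. This gives two linear equations between the
generating series for the real and the complex Euler characteristics, and the
equations determine both series. In particular, the formula of Harer and Zagier
for complex curves is not assumed, and is obtained as a corollary.

\subsection{Earlier proofs in the complex and real cases}

Harer and Zagier~\cite{HZ} treated the complex case by counting cells in the
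decomposition of moduli space given by Strebel differentials, and
Penner~\cite{PE} expressed the count as a matrix model.
Kontsevich~\cite[Appendix~D]{Kont} shortened the calculation by summing over
all ribbon graphs of a given Euler characteristic. That sum is evaluated by
a one-dimensional integral and Stirling's series, and the genera are then
separated by forgetting marked points. Giacchetto, Lewa\'nski and
Norbury~\cite{GLN} have given a proof through Hodge integrals.

In the real case, the orthogonal Penner model was solved by Chekhov and
Zabrodin~\cite{CZ} with skew orthogonal polynomials. The proof in~\cite{GHJ}
passes from cells to integrals over real symmetric and Hermitian matrices.
It diagonalizes these, evaluates them as limits of an integral of Selberg
type, and expands the resulting products of gamma functions. Mulase and
Waldron~\cite{MW} and Chair~\cite{Ch} also work from Selberg's formula.
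Recently Chidambaram, Garcia-Failde, Giacchetto and Osuga~\cite{CGGO} recovered
the theorem from a weighted count of lattice points and refined topological
recursion, and gave a geometric meaning to the parameter that appears
in~\cite{GHJ}.

\subsection{The duplication formula}

Our argument shares its two topological tools with~\cite{HZ} and~\cite{GHJ},
namely Strebel's theorem and the Birman exact sequence. The passage to
nonorientable surfaces through the invariance of the Strebel graph
follows~\cite{GHJ}, where it is credited to Sepp\"al\"a. The idea of summing
over all genera is Kontsevich's.

The identity for bands at $x=-2$ is a form of Penrose's binor
identity~\cite{Pen}; see~\cite{EM} for sums over twisted edges of this kind.
Its consequence for maps, Proposition~\ref{Ptwist}, can also be read off from
the graphical expansions of~\cite{MW}, where it says that a self-adjoint
$1\times1$ matrix is the same thing over the reals, the complex numbers and
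the quaternions. We prove both statements directly. The step that we have not
found elsewhere is to use $x=1$ and $x=-2$ together. They relate the
generating series at $t$ to itself at $2t$, so that the sum over graphs never
has to be evaluated.

\subsection{Organization of the paper}

Section~\ref{Smod} states the theorem and expresses the Euler characteristics
as sums over maps. Section~\ref{Stwist} derives the two equations by twisting
edges, and Section~\ref{Sdet} solves them.

\section{The moduli spaces and their cells}\label{Smod}

\subsection{Mapping class groups and orbifold Euler characteristics}

Let $S$ be a closed connected surface, orientable or not, and let $P$ be a
set of $s\ge0$ points of $S$. We always suppose that
$$n=s-\chi(S)>0.$$
Let $\cT(S,s)$ be the Teichm\"uller space of conformal structures on $S$ up to
isotopy rel $P$. Let $\Gamma(S,s)$ be the group of isotopy classes rel $P$ of
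{\em all} homeomorphisms of $S$ that preserve the set $P$.

We recall the standard facts on which the definitions rest (see~\cite{Iv,SS}).
The space $\cT=\cT(S,s)$ is homeomorphic to $\reals^{3n-s}$. For nonorientable
$S$ it is the fixed set of the deck involution in the Teichm\"uller space
of the orientation cover. Any subgroup $\Gamma$ of finite index in
$\Gamma(S,s)$ acts properly discontinuously on $\cT$ and has a torsion free
subgroup $\Gamma'$ of some finite index $d$. The manifold $\cT/\Gamma'$ has the
homotopy type of a finite complex, and one sets
$$\chi(\Gamma)=\chi(\cT/\Gamma)=\frac{\chi(\cT/\Gamma')}{d},\qquad
\chi_c(\cT/\Gamma)=\frac{\chi_c(\cT/\Gamma')}{d}.$$
Here $\chi_c$ is the Euler characteristic with compact supports, which is the
alternating count of open cells. By Poincar\'e duality mod $2$,
\begin{equation}\label{dual}
\chi_c=(-1)^{\dim}\chi
\end{equation}
for manifolds of finite homotopy type, and hence for these orbifolds. The Euler
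characteristic of a group is multiplied by $k$ on passing to a subgroup of
index $k$. For virtually torsion free groups of finite homological type, such
as ours, it is multiplicative in extensions~\cite[IX.7]{Br}.

Let $F_g$ be the orientable surface of genus $g$, let $\tau_0$ be a fixed point
free orientation reversing involution of it, and put $K_g=F_g/\tau_0$. Then
$\chi(K_g)=1-g$, and $K_0,K_1,\ldots$ are all the closed nonorientable surfaces.
A point of $F_g$ is a point of $K_g$ with a local orientation. The moduli space
of real curves of type $\tau_0$ with $s$ labelled pairs $(p_i,\overline{p}_i)$
is therefore
$$\cM_g^s(\tau_0)=\cT(K_g,s)/\Gamma_g^s(\tau_0),$$
where $\Gamma_g^s(\tau_0)$ is the subgroup of $\Gamma(K_g,s)$ that fixes each
point of $P$ and a local orientation there. The points can be permuted at
will, and sliding one of them around a one-sided loop reverses its local
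orientation. So this subgroup has index $2^s s!$, and
\begin{equation}\label{index}
\chi(\cM_g^s(\tau_0))=2^s\,s!\,\chi(\Gamma(K_g,s)).
\end{equation}

\subsection{The theorem for the real case}\label{SSmain}

Define the Bernoulli numbers by $t/(e^t-1)=\sum_{j\ge0}B_jt^j/j!$.

\begin{theorem}[Goulden, Harer and Jackson]\label{main}
For $g,s\ge0$ with $g+s>1$,
$$\chi_c(\cM_g^s(\tau_0))=(-1)^{g-1}\chi(\cM_g^s(\tau_0))
=(-2)^{s-1}(1-2^{g-1})\frac{(g+s-2)!}{g!}B_g.$$
\end{theorem}

The first equality is~(\ref{dual}), since the dimension is $3g-3+2s$.
We display it because the single symbol $\chi$ is used for both quantities
in~\cite{GHJ}. The number computed there is the alternating count of open
cells, which is $\chi_c$. For even $g$ the Euler characteristic of the group
has the opposite sign. For example,
$\Gamma_2^0(\tau_0)\cong GL_2(\integ)$~\cite{BC} has Euler characteristic
$-1/24$, while the right-hand side is $1/24$. The statement in~\cite{GHJ} is for
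$g\ge1$. At $g=0$ the formula corrects the value $0$ given in a remark that
follows that statement.

We begin the proof with the dependence on $s$.

\begin{lemma}\label{Lforget}
For each $S$ there is a number $c(S)$ such that, for all $s\ge0$ with
$n=s-\chi(S)>0$,
$$\chi(\Gamma(S,s))=(-1)^{n-1}\frac{(n-1)!}{s!}\,c(S).$$
For the sphere and the projective plane, $c(F_0)=\tsh$ and $c(K_0)=\tsqu$.
\end{lemma}
\proof The stabilizer in $\Gamma(S,s+1)$ of one marked point has index $s+1$.
By the Birman exact sequence~\cite{Bi,Kor} it is an extension of $\Gamma(S,s)$
with kernel $\pi_1(S-P)$, and this kernel has Euler characteristic $-n$. Hence
$$(s+1)\,\chi(\Gamma(S,s+1))=-n\,\chi(\Gamma(S,s)),$$
which gives the first assertion by induction on $s$.

The group $\Gamma(F_0,3)\cong{\mathfrak S}_3\times\integ/2$ has order $12$, so
$c(F_0)=3!/12$. Every conformal structure on the projective plane is
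isomorphic to the round one, whose automorphism group is $SO(3)$. Thus
$\cM_0^2(\tau_0)$ is the space of pairs of unit vectors $p_1\ne\pm p_2$ in
$\reals^3$ modulo the free action of $SO(3)$. This is an open interval, so
$\chi(\Gamma(K_0,2))=1/8$ by~(\ref{index}), and $c(K_0)=2!/8$.
\hfill\qed

\subsection{Moduli spaces and maps}

By a {\em map} we mean a finite graph, with every vertex of valence at least
$3$, embedded in a closed connected surface so that the complementary regions
(the {\em faces}) are open discs. A map $G$ has $V(G)$ vertices, $E(G)$ edges
and $s(G)$ faces. An isomorphism is a homeomorphism of surfaces that carries
graph to graph, taken up to isotopy through such homeomorphisms. It is
determined by its action on the half-edges and their sides, and it need not
preserve any orientation. A map on $S$ with $s$ faces has $E-V=n$. Since
$2E\ge3V$ we have $E\le3n$, so there are finitely many maps for each $n$.
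All sums over maps are over isomorphism classes.

A {\em metric map on $(S,P)$} is a map on $S$ with one point of $P$ in each face
and a positive length on each edge. Making each punctured face a half-infinite
flat cylinder gives a conformal structure on $S$, and a perimeter for each
point of $P$. We use the following classical result (see
also~\cite[Section~2]{Kont}).

\begin{theorem}[Strebel~\cite{Str}, Harer~\cite{Ha}]\label{Tstr}
Let $S$ be orientable and $s\ge1$. Every conformal structure on $S$, with any
prescribed positive perimeters, arises in this way from exactly one metric map
on $(S,P)$. This gives a locally finite partition of
$\cT(S,s)\times\reals_{>0}^P$ into open cells, one for each isotopy class
rel $P$ of underlying maps $G$. The edge lengths identify the cell of $G$ with
$\reals_{>0}^{E(G)}$, and its frontier lies in cells of lower dimension.
\end{theorem}

\begin{lemma}\label{Lcells}
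For every $S$ and $s\ge1$ with $n>0$,
$$\chi(\Gamma(S,s))=\sum_G\frac{(-1)^{V(G)}}{|\Aut G|},$$
where $G$ runs over the maps on $S$ with $s$ faces.
\end{lemma}
\proof First we extend Theorem~\ref{Tstr} to $S=F_g/\tau_0$. Lift a conformal
structure and its perimeters to $F_g$. The associated metric map is unique, and
so is invariant under $\tau_0$. Since $\tau_0$ acts freely, it is the lift of a
unique metric map on $(S,P)$. Conversely, lifting a metric map commutes with
gluing in the cylinders. Hence the points of $\cT(S,s)\times\reals_{>0}^P$
correspond bijectively to the isotopy classes of metric maps on $(S,P)$. Those
with underlying map $G$ form the fixed set of $\tau_0$ in the cell of the lift
of $G$. This is the linear slice $\reals_{>0}^{E(G)}$ on which edges exchanged by
$\tau_0$ have equal lengths. Local finiteness and the frontier condition are
inherited from $F_g$.

Now let $S$ be arbitrary. The orbits of $\Gamma(S,s)$ on the cells are the
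isomorphism classes of maps, and the stabilizer of the cell of $G$ is $\Aut G$.
(This group injects into $\Gamma(S,s)$ because it acts conformally when all
edges have length $1$, and a conformal automorphism of the hyperbolic surface
$S-P$ that is isotopic to the identity is the identity.) A torsion free
subgroup $\Gamma'$ of finite index $d$ therefore permutes the cells freely.
The quotient $(\cT(S,s)\times\reals_{>0}^P)/\Gamma'$ is a manifold of dimension
$3n$ and a $K(\Gamma',1)$. For each $G$ it has $d/|\Aut G|$ open cells of
dimension $E(G)$. By~(\ref{dual}),
$$\chi(\Gamma')=d\sum_G\frac{(-1)^{3n-E(G)}}{|\Aut G|},$$
and $3n-E(G)=2n-V(G)$.
\hfill\qed

\section{Twisted edges and the counting series for maps}\label{Stwist}

\subsection{A pair of evaluations}

An {\em oriented map} $R$ is a map with an orientation of its surface or,
equivalently, a connected graph with valences at least $3$ and a cyclic order
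on the half-edges at each vertex. Its isomorphisms, and so the elements of
$\Aut R$, are required to preserve the orientation. For $n\ge1$ let
$$m_n(x)=\sum_{G}\frac{(-1)^{V(G)}x^{s(G)}}{|\Aut G|},\qquad
m_n^O(x)=\sum_{R}\frac{(-1)^{V(R)}x^{s(R)}}{|\Aut R|},$$
where the sums are over maps and oriented maps, respectively, with $E-V=n$.

A neighbourhood of the graph of a map consists of a disc for each vertex and
a band for each edge, and it has one boundary circle for each face. For a set
$A$ of edges of $R$, let $R^A$ be the map obtained by reattaching the bands in
$A$ with a half twist and capping the boundary circles of the result.

\begin{lemma}\label{Ltwist}
Let $x=1$ or $x=-2$. If $R$ has $V$ vertices and $E$ edges, then
$$\sum_A x^{s(R^A)}=x^V(2/x)^E.$$
\end{lemma}
\proof Give weight $x^k$ to a surface with $k$ boundary circles. Start with the
$V$ discs, of weight $x^V$, and attach the bands one at a time, each in its two
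possible ways. If the ends of a band lie on different boundary circles, then
both ways merge the two circles. If they lie on the same circle, then one way
splits it in two and the other leaves a single circle. So summing over the two
ways multiplies the weight by $2/x$ or by $x+1$. These factors are equal,
because $x^2+x=2$.
\hfill\qed

\begin{proposition}\label{Ptwist}
For $n\ge1$, and $x=1$ or $x=-2$,
$$m_n(x)=(2/x)^n\,m_n^O(1).$$
\end{proposition}
\proof Fix $V$ and $E$ with $E-V=n$, and consider a map $G$ together with an
orientation of each vertex disc. These orientations give cyclic orders at the
vertices, and so an oriented map $R$. Moreover $G=R^A$, where $A$ is the set of
bands across which the orientations disagree. Thus maps with oriented vertex
discs are the same objects as pairs $(R,A)$. In either description, the
isomorphisms are the isomorphisms of graphs that preserve the cyclic orders and
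the set $A$.

Count these objects with weight $x^{s(G)}$ divided by the number of their
automorphisms. We apply the orbit-stabilizer theorem to $\Aut G$ acting on the
$2^V$ choices of orientations, and to $\Aut R$ acting on the sets $A$. With
Lemma~\ref{Ltwist}, this gives
$$2^V\sum_G\frac{x^{s(G)}}{|\Aut G|}
=\sum_R\frac{1}{|\Aut R|}\sum_A x^{s(R^A)}
=x^V(2/x)^E\sum_R\frac{1}{|\Aut R|}.$$
Divide by $(-2)^V$ and sum over $V$.
\hfill\qed

\subsection{A pair of functional equations}

We collect the numbers $c(S)$ in two formal Laurent series,
\begin{eqnarray*}
C(t)&=&\sum_{{\rm all}\ S}c(S)\,t^{-\chi(S)}
\;=\;\tsh t^{-2}+\tsqu t^{-1}+O(1),\\
C^O(t)&=&2\sum_{h\ge0}c(F_h)\,t^{2h-2}\;=\;t^{-2}+O(1).
\end{eqnarray*}
Write $[t^n]$ for the coefficient of $t^n$. Sorting maps by their surface and
their number of faces, we obtain from Lemmas~\ref{Lcells} and~\ref{Lforget} that
\begin{equation}\label{coef}
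m_n(x)=\sum_{s\ge1}\;\sum_{\chi(S)=s-n}x^s\,\chi(\Gamma(S,s))
=(-1)^{n-1}(n-1)!\;[t^n]\,(e^{xt}-1)\,C(t).
\end{equation}
The two orientations of an orientable map $G$ give oriented maps with
$\sum_R1/|\Aut R|=2/|\Aut G|$. So the outer members of~(\ref{coef}) remain equal
when $m_n$ and $C$ are replaced by $m_n^O$ and $C^O$.

\begin{proposition}\label{Pfun}
$$C(t)=(1+e^t)\,C^O(2t),\qquad C^O(t)=(1+e^{-t})\,C(t).$$
\end{proposition}
\proof We claim that, for $x=1$ and $x=-2$,
$$(e^{xt}-1)\,C(t)=(e^{2t/x}-1)\,C^O(2t/x).$$
The coefficients of $t^n$ agree for $n\ge1$ by~(\ref{coef}) and
Proposition~\ref{Ptwist}. The remaining terms are $x/(2t)+(x^2+x)/4$ on the left
and $x/(2t)+1/2$ on the right, and these agree because $x^2+x=2$. For $x=1$,
divide by $e^t-1$. For $x=-2$, divide by $e^{-t}-1$ and note that $C^O$ is even.
\hfill\qed

\section{Determination of the Euler characteristics}\label{Sdet}

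\subsection{Proof of Theorem~\ref{main}}

Eliminating $C$ from Proposition~\ref{Pfun} gives the duplication formula
$$C^O(t)=(1+e^t)(1+e^{-t})\,C^O(2t).$$
It says that the power series $H(t)=(e^t-1)(1-e^{-t})\,C^O(t)=1+O(t)$ satisfies
$H(t)=H(2t)$. Therefore $H=1$, and
\begin{equation}\label{sol}
C^O(t)=\frac{1}{(e^t-1)(1-e^{-t})},\qquad
C(t)=\frac{1}{(e^t-1)(1-e^{-2t})}.
\end{equation}
The nonorientable surfaces contribute
$$\sum_{g\ge0}c(K_g)\,t^{g-1}=C(t)-\tsh C^O(t)
=\frac12\left(\frac{1}{e^t-1}-\frac{1}{e^{2t}-1}\right),$$
so $c(K_g)=\tsh(1-2^{g-1})B_g/g!$. By~(\ref{index}) and Lemma~\ref{Lforget},
with $n=g+s-1$,
$$\chi(\cM_g^s(\tau_0))
=(-1)^{g+s}\,2^{s-1}(1-2^{g-1})\frac{(g+s-2)!}{g!}B_g$$
for all $g,s\ge0$ with $g+s>1$. Multiplication by $(-1)^{g-1}$ completes the
proof.
\hfill\qed

\subsection{The complex case and the parametrization}

The other series in~(\ref{sol}) gives the Euler characteristic of the moduli
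space $\cM_h^s$ of complex curves of genus $h$ with $s$ labelled points.

\begin{corollary}[Harer and Zagier]
For $2h+s>2$,
$$\chi(\cM_h^s)=(-1)^s\,\frac{(2h-1)\,(2h+s-3)!}{(2h)!}\,B_{2h}.$$
\end{corollary}
\proof The classes that preserve the orientation and fix each marked point
form a subgroup of index $2\,s!$ in $\Gamma(F_h,s)$. So Lemma~\ref{Lforget} gives
$\chi(\cM_h^s)=(-1)^{s-1}(2h+s-3)!\,[t^{2h-2}]\,C^O(t)$, and
$C^O(t)=-\frac{d}{dt}(e^t-1)^{-1}$ by~(\ref{sol}).
\hfill\qed

\medskip
Finally, (\ref{sol}) shows that $C^O$ and $2C$ are the values at $\gamma=1$ and
$\gamma=1/2$ of the single series
$$C_\gamma(t)=\frac{\gamma^{-1}}{(e^t-1)(1-e^{-t/\gamma})}.$$
Expanding in Bernoulli numbers identifies
$(-1)^{s-1}(g+s-2)!\,[t^{g-1}]\,C_\gamma(t)$ with the explicit polynomial
$\xi_g^s(\gamma)$ in $\gamma^{-1}$ given in~\cite{GHJ}. Thus we also recover the
fact that this polynomial interpolates between the complex and real cases.
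Its expression as an integral for general $\gamma$ is not needed for
Theorem~\ref{main}, and we do not reprove it.

\begin{thebibliography}{99}

\bibitem{Bi} J.~S.~Birman, Mapping class groups and their relationship to braid
groups, {\em Comm. Pure Appl. Math.} {\bf 22} (1969), 213--238.

\bibitem{BC} J.~S.~Birman and D.~R.~J.~Chillingworth, On the homeotopy group of a
non-orientable surface, {\em Proc. Cambridge Philos. Soc.} {\bf 71} (1972),
437--448.

\bibitem{Br} K.~S.~Brown, {\em Cohomology of Groups}, Springer, 1982.

\bibitem{Ch} N.~Chair, The Goulden-Harer-Jackson matrix model, arXiv:1209.0818.

\bibitem{CZ} L.~Chekhov and A.~Zabrodin, A critical matrix model for nonoriented
string, {\em Modern Phys. Lett. A} {\bf 6} (1991).

\bibitem{CGGO} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto and K.~Osuga,
Refined lattice point counting on the moduli space of Klein surfaces,
arXiv:2605.09526.

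\bibitem{EM} J.~A.~Ellis-Monaghan and I.~Moffatt, A Penrose polynomial for
embedded graphs, arXiv:1106.5279.

\bibitem{GLN} A.~Giacchetto, D.~Lewa\'nski and P.~Norbury, An
intersection-theoretic proof of the Harer--Zagier formula, arXiv:2112.11137.

\bibitem{GHJ} I.~P.~Goulden, J.~L.~Harer and D.~M.~Jackson, A geometric
parametrization for the virtual Euler characteristics of the moduli spaces of
real and complex algebraic curves, {\em Trans. Amer. Math. Soc.} {\bf 353}
(2001), 4405--4427. Our comments refer to the version arXiv:math/9902044.

\bibitem{Ha} J.~L.~Harer, The virtual cohomological dimension of the mapping
class group of an orientable surface, {\em Invent. Math.} {\bf 84} (1986),
157--176.

\bibitem{HZ} J.~Harer and D.~Zagier, The Euler characteristic of the moduli space
of curves, {\em Invent. Math.} {\bf 85} (1986), 457--485.

\bibitem{Iv} N.~V.~Ivanov, Complexes of curves and the Teichm\"uller modular
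group, {\em Russian Math. Surveys} {\bf 42}:3 (1987), 55--107.

\bibitem{Kont} M.~Kontsevich, Intersection theory on the moduli space of curves
and the matrix Airy function, {\em Comm. Math. Phys.} {\bf 147} (1992), 1--23.

\bibitem{Kor} M.~Korkmaz, Mapping class groups of nonorientable surfaces,
{\em Geom. Dedicata} {\bf 89} (2002).

\bibitem{MW} M.~Mulase and A.~Waldron, Duality of orthogonal and symplectic
matrix integrals and quaternionic Feynman graphs, {\em Comm. Math. Phys.}
{\bf 240} (2003), 553--586; arXiv:math-ph/0206011.

\bibitem{PE} R.~C.~Penner, Perturbative series and the moduli space of Riemann
surfaces, {\em J. Differential Geom.} {\bf 27} (1988), 35--53.

\bibitem{Pen} R.~Penrose, Applications of negative dimensional tensors, in
{\em Combinatorial Mathematics and its Applications}, Academic Press, 1971,
221--244.

\bibitem{SS} M.~Sepp\"al\"a and T.~Sorvali, {\em Geometry of Riemann Surfaces and
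Teichm\"uller Spaces}, North-Holland, 1992.

\bibitem{Str} K.~Strebel, {\em Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
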